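\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\cP}{\mathcal P}
\newcommand{\bC}{\mathbf C}
\newcommand{\ul}{{\underline\lambda}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\title{Twining and saturation for Dynkin automorphisms\\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

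\begin{document}
\maketitle

\begin{abstract}
A Dynkin automorphism $\sigma$ of an almost simple group $G$ determines a second group $G_\sigma$. Hong and Shen showed that the traces of $\sigma$ on tensor invariants of $G$ are the dimensions of tensor invariants of $G_\sigma$, and that saturation passes from $G$ to $G_\sigma$. Their proofs use the geometric Satake correspondence and tropical geometry. We prove both theorems using only linear algebra and classical highest weight theory. In type $A_{2n}$ our argument lowers the constant in the saturation theorem from $4$ to $2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a connected almost simple complex group $G$ and a Dynkin automorphism $\sigma$ of it. Section \ref{sec:basics} recalls the associated group $G_\sigma$, whose dominant weights are the dominant weights of $G$ fixed by $\sigma$. We write $V_\lambda$ and $W_\lambda$ for the irreducible representations of $G$ and of $G_\sigma$. For a tuple $\ul=(\lambda_1,\dots,\lambda_m)$ we put
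\[
V_\ul=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_m},\qquad
W_\ul=W_{\lambda_1}\otimes\cdots\otimes W_{\lambda_m}.
\]
The purpose of this paper is to give elementary proofs of the two theorems of Hong and Shen \cite{HS} that compare $V_\ul^G$ with $W_\ul^{G_\sigma}$.

\subsection{Main results}

\subsubsection{Twining formula}

If $\lambda$ is fixed by $\sigma$, then $\sigma$ acts on $V_\lambda$, fixing the highest weight vectors. Jantzen \cite{Jan} computed its traces on weight spaces. The first theorem computes its traces on invariants.

\begin{theorem}[{\cite[Theorem 1.1]{HS}}]\label{thm:twining}
For every tuple $\ul$ of dominant weights of $G_\sigma$,
\[
\tr\big(\sigma\mid V_\ul^G\big)=\dim W_\ul^{G_\sigma}.
\]
\end{theorem}

Theorem \ref{thm:twining} is proved in Section \ref{sec:pf1}.

\subsubsection{Saturation property}

We say that $G$ has \emph{saturation factor} $k$ if the following holds for every tuple $\ul$ of dominant weights of $G$ whose sum lies in the root lattice:
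\[
V_{N\ul}^G\neq0\ \text{ for some }N\geq1\quad\Longrightarrow\quad V_{k\ul}^G\neq0 .
\]

\begin{theorem}\label{thm:saturation}
Let $\sigma\ne1$, and let $G$ have saturation factor $k$. Then $G_\sigma$ has saturation factor $c_\sigma k$, where $c_\sigma=4$ if $G$ is of type $A_{2n}$, and $c_\sigma$ is the order of $\sigma$ otherwise. In type $A_{2n}$, the number $2k$ is also a saturation factor of $G_\sigma$.
\end{theorem}

Apart from its last sentence, this is \cite[Theorem 1.2]{HS}. It is proved in Section \ref{sec:pf2}. The proof does not change $m$, so it also applies to each number of tensor factors separately.

Knutson and Tao \cite{KT} proved that ${\rm SL}_n$ has saturation factor $1$. Theorem \ref{thm:saturation} then gives the factor $2$ for ${\rm Spin}(2n+1)$, as in \cite{HS}. It also gives the factor $2$ for ${\rm Sp}(2n)$, which is a result of Belkale and Kumar \cite{BK}.

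\subsection{Main methods}

The proofs in \cite{HS} require three things: a basis of $V_\ul^G$ coming from the geometric Satake correspondence, its parametrization by tropical points due to Goncharov and Shen \cite{GS}, and the compatibility of both with $\sigma$. We use none of them. Our inputs are textbook facts, chiefly the Poincar\'e--Birkhoff--Witt theorem, the Casimir element, complete reducibility and Weyl's character formula (see \cite{Hu}). In particular we quote no theorem on canonical bases, crystals, paths or quiver varieties.

For Theorem \ref{thm:twining} we claim no new idea. Hong \cite[Section 5.1]{H} observed that it follows from Jantzen's formula. We repeat that deduction, and we prove Jantzen's formula as well. For this we insert traces into the Casimir proof of Weyl's formula, a strategy also followed in \cite{FSS}.

The main simplification concerns Theorem \ref{thm:saturation}, for which we know no proof in the literature other than \cite{HS}. From there we keep the idea of labelling invariants by lattice points and summing a point over its $\sigma$-orbit. Our lattice points are dimension vectors of graded modules over a preprojective algebra. They can be added because modules have direct sums. They count invariants because of one application of the rank--nullity theorem (Lemma \ref{lem:exist}) and a sign-reversing involution (Proposition \ref{prop:LR}).

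These objects are known. The functions $\eps_{i,l}$ below are those of the polyhedral realization of Nakashima and Zelevinsky \cite{NZ}, and the $y_{i,l}$ are the exponents of Nakajima's monomials. The closest earlier result is due to Nakajima \cite[Section 3]{Na}, who showed with Lagrangian subvarieties of quiver varieties that these dimension vectors form the crystal of $V_\lambda$. Products of monomial crystals are studied by the same geometry in \cite{KTWWY}; see also \cite{Gi}. The involution is adapted from Littelmann \cite{Li} and Stembridge \cite{St}. Lemma \ref{lem:fold} is a version of the folding of crystals in \cite{Ka,SS}. One could assemble a proof of the saturation theorem from these works, or from the polytopes of \cite{BZ}, at the cost of quiver varieties or canonical bases. Our contribution is that a rank count suffices, together with a separate reduction for type $A_{2n}$.

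\subsection{Strategies}

Suppose that $\sigma$ has order $p$ and fixes a node of the Dynkin diagram. To each tuple $\ul$ of dominant weights of $G$ we attach a set $\bC_\ul$ of lattice points with $\dim V_\ul^G$ elements, such that
\[
\bC_\ul+\bC_{\ul'}\subset\bC_{\ul+\ul'},\qquad \sigma\bC_\ul=\bC_{\sigma\ul}.
\]
When $\sigma\ul=\ul$, the $\sigma$-fixed points of $\bC_\ul$ count the invariants of $G_\sigma$. Any $x\in\bC_\ul$ yields the fixed point $x+\sigma x+\dots+\sigma^{p-1}x$ of $\bC_{p\ul}$. This proves Theorem \ref{thm:saturation} for such $\sigma$.

Only in type $A_{2n}$ is there no fixed node. There we first pass from ${\rm SL}_{2n+1}$ to ${\rm SL}_{2n}$. The orbit sums for ${\rm SL}_{2n}$ have even coordinates at the middle node, and fixed points with this property count the invariants of ${\rm Sp}(2n)$.

We do not recover the bijections between Satake bases constructed in \cite{HS}, nor the type $A_{2n}$ case of the auxiliary result \cite[Proposition 1.4(3)]{HS}. The two theorems above do not need them.

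\section{Basics of Dynkin automorphisms}\label{sec:basics}

\subsection{Notation}

Representations and invariants can be computed on the Lie algebra, and we do so throughout. Let $\g$ be a simple Lie algebra with set of nodes $I$, Chevalley generators $e_i,f_i$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and weight lattice $P$. Put $\rho=\sum_i\omega_i$ and $Q_+=\sum_i\Z_{\ge0}\alpha_i$. We abbreviate
\[
\mu(i):=\langle\alpha_i^\vee,\mu\rangle\qquad(\mu\in P,\ i\in I).
\]
Let $A_\mu=\sum_w\det(w)e^{w\mu}$, the sum being over the Weyl group. Weyl's formula reads
\[
A_\rho\cdot\ch V_\lambda=A_{\lambda+\rho}.
\]
Every anti-invariant $F\in\C[P]$ equals $\sum c_\nu A_{\nu+\rho}$, where $\nu$ runs over the dominant weights and $c_\nu$ is the coefficient of $e^{\nu+\rho}$ in $F$.

\subsection{The associated group $G_\sigma$}

Let $\g$ be the Lie algebra of $G$. The automorphism $\sigma$ permutes $I$, and for suitable generators $\sigma(e_i)=e_{\sigma i}$ and $\sigma(f_i)=f_{\sigma i}$. For an orbit $\eta\subset I$ put
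\[
\alpha_\eta=\begin{cases}
\sum_{i\in\eta}\alpha_i&\text{if no two nodes of $\eta$ are adjacent},\\
2(\alpha_i+\alpha_j)&\text{if $\eta$ consists of two adjacent nodes $i,j$}.
\end{cases}
\]
By definition \cite{Jan,HS}, the characters of a maximal torus of $G_\sigma$ are the $\sigma$-fixed characters for $G$. Its simple roots are the $\alpha_\eta$, and the coroot of $\alpha_\eta$ is $\mu\mapsto\mu(i)$ for any $i\in\eta$.

Thus the Lie algebra $\g_\sigma$ of $G_\sigma$ has weight lattice $P^\sigma$ and fundamental weights $\sum_{i\in\eta}\omega_i$. It has the same $\rho$ as $\g$, and its root lattice lies in that of $\g$. We write $s_\eta$ for its simple reflections and $A^\sigma_\mu$ for its alternating sums.

If $\sigma\neq1$, then $\g$ is simply laced. Moreover $\sigma$ fixes a node unless $\g$ is of type $A_{2n}$, in which case $\g_\sigma\cong\mathfrak{sp}_{2n}$.

For dominant $\lambda\in P^\sigma$, the operator $\sigma$ on $V_\lambda$ fixes the highest weight vectors and satisfies
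\begin{equation}\label{eq:compat}
\sigma(uv)=\sigma(u)\sigma(v)\qquad(u\in\g,\ v\in V_\lambda).
\end{equation}
It acts diagonally on tensor products.

\section{Twining characters}\label{sec:twining}

Let $M=\bigoplus_{\mu\in P} M(\mu)$ have finite-dimensional weight spaces, and let $\sigma$ be a linear automorphism of $M$ with $\sigma M(\mu)=M(\sigma\mu)$. Put
\[
\ch_\sigma M=\sum_{\mu\in P^\sigma}\tr\big(\sigma\mid M(\mu)\big)\,e^\mu .
\]
All weights of the spaces we use lie in a translate of $-Q_+$. For such spaces $\ch_\sigma$ is additive in exact sequences and multiplicative in tensor products.

Let $\n^\pm$ be the sums of the positive and of the negative root spaces, and put
\[
\Delta=\sum_r(-1)^r\ch_\sigma\Lambda^r\n^-.
\]
Symmetrization identifies $U(\n^-)$ with $S(\n^-)$, compatibly with weights and with $\sigma$. The Koszul complex $\Lambda(\n^-)\otimes S(\n^-)$ is exact in all nonzero weights. Hence
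\begin{equation}\label{eq:koszul}
\Delta\cdot\ch_\sigma U(\n^-)=1 .
\end{equation}

\begin{lemma}\label{lem:casimir}
Let $\lambda\in P^\sigma$. Let $M$ be a $\g$-module as above, with weights in $\lambda-Q_+$, that satisfies \eqref{eq:compat}. Suppose that the Casimir element acts on $M$ by $|\lambda+\rho|^2-|\rho|^2$. If $e^\mu$ occurs in $\Delta\ch_\sigma M$, then $|\mu+\rho|=|\lambda+\rho|$.
\end{lemma}

\begin{proof}
Call the height of $\beta$ the \emph{depth} of $\lambda-\beta$. Fix $\mu\in\lambda-Q_+$ with $|\mu+\rho|\ne|\lambda+\rho|$. We show by descending induction on $d$ that $e^\mu$ does not occur when all weights of $M$ have depth at least $d$. This is clear if $d$ exceeds the depth of $\mu$.

Let $E\subset M$ be the sum of the weight spaces of depth $d$. It is stable under $\sigma$ and killed by $\n^+$. So its weights $\nu$ satisfy $|\nu+\rho|=|\lambda+\rho|$, and the induced module $M'=U(\n^-)\otimes E$ satisfies the hypotheses of the lemma. The natural map $M'\to M$ commutes with $\sigma$ and is bijective in depth $d$. The induction hypothesis therefore applies to its kernel $K$ and its cokernel $C$. By \eqref{eq:koszul},
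\[
\Delta\ch_\sigma M=\ch_\sigma E-\Delta\ch_\sigma K+\Delta\ch_\sigma C,
\]
and $e^\mu$ occurs in none of the three terms.
\end{proof}

\begin{lemma}\label{lem:anti}
For dominant $\lambda\in P^\sigma$, each $s_\eta$ changes the sign of $e^\rho\Delta\ch_\sigma V_\lambda$.
\end{lemma}

\begin{proof}
Let $\mathfrak l$ be the subalgebra generated by the $e_i,f_i$ with $i\in\eta$. Write $\n^-=(\n^-\cap\mathfrak l)\oplus\mathfrak u$, where $\mathfrak u$ is the sum of the remaining negative root spaces. Then $\mathfrak u$ is stable under $\mathfrak l$ and $\sigma$.

If no two nodes of $\eta$ are adjacent, then $\sigma$ permutes the basis $(f_i)_{i\in\eta}$ of $\n^-\cap\mathfrak l$ cyclically. So this summand contributes the factor $1-e^{-\alpha_\eta}$ to $\Delta$. If $\eta$ consists of adjacent nodes $i,j$, there is one more basis vector $[f_i,f_j]$, which $\sigma$ negates. The factor is then $(1-e^{-\alpha_i-\alpha_j})(1+e^{-\alpha_i-\alpha_j})$, which is again $1-e^{-\alpha_\eta}$. Hence
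\[
e^\rho\Delta\ch_\sigma V_\lambda=(e^\rho-e^{\rho-\alpha_\eta})\sum_r(-1)^r\ch_\sigma(\Lambda^r\mathfrak u\otimes V_\lambda).
\]
Since $s_\eta\rho=\rho-\alpha_\eta$, the first factor changes sign under $s_\eta$.

On the finite-dimensional $\mathfrak l$-module $\Lambda^r\mathfrak u\otimes V_\lambda$ consider $\bar s_i=\exp(f_i)\exp(-e_i)\exp(f_i)$. In the first case take the operator $\prod_{i\in\eta}\bar s_i$, and in the second take $\bar s_i\bar s_j\bar s_i=\bar s_j\bar s_i\bar s_j$. This operator commutes with $\sigma$. It maps the weight space of $\mu\in P^\sigma$ onto that of $\mu-\mu(i)\alpha_\eta=s_\eta\mu$. So the second factor is invariant under $s_\eta$.
\end{proof}

\begin{proposition}[Jantzen]\label{prop:jantzen}
For dominant $\lambda\in P^\sigma$ we have $\ch_\sigma V_\lambda=\ch W_\lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:anti}, $e^\rho\Delta\ch_\sigma V_\lambda=\sum c_\nu A^\sigma_{\nu+\rho}$. Here $\nu\in P^\sigma$ is dominant and $c_\nu$ is the coefficient of $e^\nu$ in $\Delta\ch_\sigma V_\lambda$. Clearly $c_\lambda=1$. If $c_\nu\ne0$, then $\lambda-\nu\in Q_+$, and Lemma \ref{lem:casimir} gives $(\lambda-\nu,\lambda+\nu+2\rho)=0$. This forces $\nu=\lambda$. Thus
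\[
e^\rho\Delta\ch_\sigma V_\lambda=A^\sigma_{\lambda+\rho}.
\]
The case $\lambda=0$ gives $e^\rho\Delta=A^\sigma_\rho$. Now apply Weyl's formula for $\g_\sigma$.
\end{proof}

\section{Dimension vectors and tensor invariants}\label{sec:arrays}

This section is independent of Section \ref{sec:twining}.

\subsection{Arrays and a Littlewood--Richardson rule}

Let $\g$ be any simple Lie algebra. Its Dynkin diagram is a tree, so we can colour the nodes $0$ and $1$ with adjacent nodes coloured differently. For $l\in\Z$, write $i\equiv l$ if the colour of $i$ is $l$ modulo $2$. Double indices $(i,l)$ always satisfy $i\equiv l$.

An \emph{array} is a finitely supported family $x=(x_{i,l})$ of nonnegative integers with $x_{i,l}=0$ for $l\le0$. Its \emph{layers} are $x_l=\sum_{i\equiv l}x_{i,l}\alpha_i$. For $l\ge1$, let $\delta_{i,l}$ be the array whose only nonzero entry is a $1$ at $(i,l)$.

Fix a dominant weight $\lambda$, and put
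\[
\wt x=\lambda-\sum_l x_l,\qquad
\eps_{i,l}(x)=\begin{cases}
x_{i,l}+\sum_{l'>l}x_{l'}(i)&\text{if }l\ge1,\\
-(\wt x)(i)&\text{if }l\in\{-1,0\}.
\end{cases}
\]
For $l\geq 1$ put $y_{i,l}=\eps_{i,l}-\eps_{i,l-2}$. Distinct nodes of the same colour are not adjacent, so $x_l(i)=2x_{i,l}$ when $i\equiv l$. Therefore
\begin{equation}\label{eq:y}
y_{i,l}(x)=[l\le2]\,\lambda(i)-x_{l-1}(i)-x_{i,l}-x_{i,l-2},
\end{equation}
where $[l\le2]$ is $1$ if $l\le 2$ and $0$ otherwise. All these functions are linear in the pair $(\lambda,x)$. The following observation is immediate from the definition.
\begin{itemize}
\item[$(*)$] Adding $\delta_{i,l}$ to $x$ increases $\eps_{i,l}$ by $1$, and increases $\eps_{i,l'}$ by $2$ for $l'<l$. It does not change $\eps_{j,l'}$ if $l'\ge l$ and $(j,l')\ne(i,l)$.
\end{itemize}

\begin{definition}
A \emph{model of $\lambda$} is a set $\cP$ of arrays that contains $0$ and has the following two properties, for all $x\in\cP$ and all $(i,l)$ with $l\ge1$:
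\begin{itemize}
\item[(M1)] if $y_{i,l}(x)>0$, then $x+\delta_{i,l}\in\cP$;
\item[(M2)] if $y_{i,l}(x)<0$, then $l\ge3$ and $x-\delta_{i,l-2}\in\cP$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:LR}
Let $\cP$ be a model of $\lambda$, and let $\mu$ be dominant. Then
\[
V_\mu\otimes V_\lambda\cong\bigoplus_x V_{\mu+\wt x},
\]
where $x$ runs over the elements of $\cP$ such that $\eps_{i,l}(x)\le\mu(i)$ for all $(i,l)$ with $l\ge-1$.
\end{proposition}

The inequalities with $l\in\{-1,0\}$ say that $\mu+\wt x$ is dominant.

\begin{proof}
\emph{Step 1: strings.} Fix $i$. For $x\in\cP$ put
\[
\eps_i(x)=\max_{l\ge-1}\eps_{i,l}(x),\qquad \varphi_i(x)=\eps_i(x)+(\wt x)(i).
\]
Both numbers are nonnegative, since $\eps_{i,l}(x)$ is $0$ for large $l$ and is $-(\wt x)(i)$ for the least $l$. Call $l$ a \emph{maximizer} of $x$ if $\eps_{i,l}(x)=\eps_i(x)$.

Suppose $\varphi_i(x)>0$, and let $l$ be the least maximizer. Then $l\ge1$ and $y_{i,l}(x)>0$. By (M1), $\tilde f_ix:=x+\delta_{i,l}$ lies in $\cP$. By $(*)$, we have $\eps_i(\tilde f_ix)=\eps_i(x)+1$, and $l$ is the greatest maximizer of $\tilde f_ix$.

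Suppose $\eps_i(x)>0$, and let $l$ be the greatest maximizer. Then $y_{i,l+2}(x)<0$. By (M2), $l\ge1$ and $\tilde e_ix:=x-\delta_{i,l}$ lies in $\cP$. By $(*)$, we have $\eps_i(\tilde e_ix)=\eps_i(x)-1$, and $l$ is the least maximizer of $\tilde e_ix$.

Thus $\tilde f_i$ lowers $\varphi_i$ by $1$, $\tilde e_i$ raises it by $1$, and the two operations are mutually inverse. So $\cP$ is a disjoint union of \emph{$i$-strings} $z^0,\dots,z^r$, in which $z^{a+1}=\tilde f_iz^a$ and
\begin{equation}\label{eq:string}
\eps_i(z^a)=a,\qquad(\wt z^a)(i)=r-2a,\qquad\wt z^a=\wt z^0-a\alpha_i .
\end{equation}

\emph{Step 2: finiteness.} Let $x\ne0$, and choose a nonzero entry $x_{i,l}$ with $l$ maximal. Then
\begin{equation}\label{eq:top}
\eps_{i,l}(x)=x_{i,l}>0,
\end{equation}
so $\tilde e_ix$ is defined. By induction, every $x\in\cP$ is obtained from $0$ by a sequence of operators $\tilde f_i$, whose length is the height of $\lambda-\wt x$. Hence each weight occurs finitely often in $\cP$. By \eqref{eq:string} these multiplicities are invariant under the Weyl group. Since $\lambda-Q_+$ contains only finitely many dominant weights, $\cP$ is finite. The sum $\chi=\sum_{x\in\cP}e^{\wt x}$ is invariant, and therefore
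\begin{equation}\label{eq:sum}
\chi\cdot A_{\mu+\rho}=\sum_{x\in\cP}A_{\mu+\rho+\wt x}.
\end{equation}

\emph{Step 3: cancellation.} Call $x\in\cP$ \emph{bad} if $\eps_{i,l}(x)>\mu(i)$ for some $(i,l)$. Fix a total order on $I$. Among these pairs choose one with $l$ greatest and, subject to that, with $i$ greatest. Call it the \emph{label} of $x$.

Let $x$ have label $(i,l)$. Let $x'$ be $\tilde e_ix$ or $\tilde f_ix$, and suppose that $\eps_i(x')>\mu(i)$. We claim that $x'$ also has label $(i,l)$. Indeed, $x'=x\pm\delta_{i,l_0}$, where $l_0$ is a maximizer of both $x$ and $x'$. Since $\eps_i(x)>\mu(i)$, we have $l_0\le l$. By $(*)$, none of the numbers $\eps_{j,l'}$ with $l'\ge l$ changes, except for $\eps_{i,l}$ when $l_0=l$. In that case its new value is $\eps_i(x')>\mu(i)$. This proves the claim.

Consequently, if an $i$-string contains an element with label $(i,l)$, then its elements with this label are exactly the $z^a$ with $\mu(i)<a\le r$. By \eqref{eq:string}, the involution $a\mapsto r+\mu(i)+1-a$ of this range replaces $\mu+\rho+\wt z^a$ by its image under the simple reflection $s_i$. Since $A_{s_i\nu}=-A_\nu$, these elements contribute $0$ to \eqref{eq:sum}. So all bad elements can be dropped from \eqref{eq:sum}.

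Take first $\mu=0$. By \eqref{eq:top}, the only element that is not bad is $0$. Thus $\chi A_\rho=A_{\lambda+\rho}$, that is, $\chi=\ch V_\lambda$. For general $\mu$, divide \eqref{eq:sum} by $A_\rho$ and apply Weyl's formula.
\end{proof}

\subsection{Models from graded modules}

From here to the end of Section \ref{sec:arrays}, $\g$ is simply laced. We write $j\sim i$ for adjacent nodes.

Consider finite-dimensional vector spaces $X_{i,l}$, zero for $l\le0$ and for large $l$, together with linear maps
\[
X_{i,l}\to X_{j,l-1}\quad(j\sim i),\qquad X_{i,l}\to\C^{\lambda(i)}\quad(l\in\{1,2\}).
\]
For $l\geq1$ put
\[
N_{i,l}=\C^{[l\le2]\lambda(i)}\oplus\bigoplus_{j\sim i}X_{j,l-1}.
\]
The maps leaving $X_{i,l}$, and the maps entering $X_{i,l-2}$, assemble into
\[
X_{i,l}\xrightarrow{\ a_{i,l}\ }N_{i,l}\xrightarrow{\ b_{i,l}\ }X_{i,l-2}.
\]
For $l\le2$ the last space is zero, and so is $b_{i,l}$.

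\begin{definition}
Such a collection $X$ is a \emph{$\lambda$-module} if, for all $(i,l)$, the map $a_{i,l}$ is injective and $b_{i,l}a_{i,l}=0$. We let $\cP_\lambda$ be the set of arrays $(\dim X_{i,l})$, as $X$ runs over all $\lambda$-modules.
\end{definition}

Taking direct sums gives
\begin{equation}\label{eq:add}
\cP_\lambda+\cP_{\lambda'}\subset\cP_{\lambda+\lambda'}.
\end{equation}

\begin{lemma}\label{lem:exist}
The set $\cP_\lambda$ is a model of $\lambda$.
\end{lemma}

\begin{proof}
The zero module gives $0\in\cP_\lambda$. Let $X$ be a $\lambda$-module with array $x$, and write $a,b$ for $a_{i,l},b_{i,l}$. By \eqref{eq:y} and rank--nullity,
\[
y_{i,l}(x)=\dim N_{i,l}-\dim X_{i,l}-\dim X_{i,l-2}=\dim(\ker b/\im a)-\dim\coker b .
\]

If $y_{i,l}(x)>0$, choose $v\in\ker b$ outside $\im a$. Adjoin a new basis vector to $X_{i,l}$, and let $a$ send it to $v$. All maps keep their values on the old vectors, so the two conditions need checking only at $(i,l)$. They hold by the choice of $v$. This proves (M1).

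If $y_{i,l}(x)<0$, then $b$ is not surjective, and in particular $l\ge3$. Replace $X_{i,l-2}$ by a hyperplane containing $\im b$. Every map entering $X_{i,l-2}$ is a component of $b$, so all maps restrict, and the two conditions are inherited. This proves (M2).
\end{proof}

For a tuple $\ul$ of dominant weights, let $\bC_\ul$ be the set of $(x^1,\dots,x^m)\in\cP_{\lambda_1}\times\dots\times\cP_{\lambda_m}$ such that
\begin{equation}\label{eq:C}
\sum_{q=1}^m\wt x^q=0,\qquad\eps_{i,l}(x^q)\le\sum_{q'<q}(\wt x^{q'})(i)\quad\text{for all }q\text{ and }(i,l).
\end{equation}
Apply Proposition \ref{prop:LR} to one tensor factor after another, starting from $\mu=0$. This gives
\begin{equation}\label{eq:count}
\dim V_\ul^\g=\#\,\bC_\ul .
\end{equation}
The conditions \eqref{eq:C} are linear and homogeneous in the weights and the arrays. So \eqref{eq:add} implies
\begin{equation}\label{eq:Cadd}
\bC_\ul+\bC_{\ul'}\subset\bC_{\ul+\ul'}.
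\end{equation}

\subsection{Folding and summation}

Let $\sigma$ be an automorphism of the diagram of $\g$ that fixes a node, and let $p\geq1$ satisfy $\sigma^p=1$. Then $\sigma$ preserves the colouring, so it acts on arrays. Relabelling the spaces of a module shows that $\sigma\cP_\lambda=\cP_{\sigma\lambda}$, and hence $\sigma\bC_\ul=\bC_{\sigma\ul}$. On weights and on arrays we put
\[
S=1+\sigma+\dots+\sigma^{p-1}.
\]

\begin{definition}
Let $\h$ be a simple Lie algebra whose nodes are the $\sigma$-orbits $\eta$, with simple roots $\beta_\eta$ and fundamental weights $\varpi_\eta$. An additive map $\iota$ from the weights of $\h$ to those of $\g$ is a \emph{folding} if there are positive divisors $d_\eta$ of $p/|\eta|$ such that
\[
\iota(\varpi_\eta)=d_\eta\sum_{i\in\eta}\omega_i,\qquad\iota(\beta_\eta)=d_\eta\sum_{i\in\eta}\alpha_i .
\]
\end{definition}

We need two instances.

\begin{example}\label{ex:one}
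The inclusion $P^\sigma\subset P$ is a folding, with $\h=\g_\sigma$ and all $d_\eta=1$. Here we use that an orbit has a single colour, and so contains no adjacent nodes.
\end{example}

\begin{example}\label{ex:two}
Let $\g=\mathfrak{sl}_{2n}$, let $\sigma i=2n-i$, and let $p$ be even. For $\h=\mathfrak{sp}_{2n}$ put, in the usual coordinates,
\[
\iota(t_1,\dots,t_n)=(t_1,\dots,t_n,-t_n,\dots,-t_1).
\]
For $i<n$ this sends $\varpi_i$ to $\omega_i+\omega_{2n-i}$ and $\beta_i$ to $\alpha_i+\alpha_{2n-i}$. It sends $\varpi_n=(1,\dots,1)$ to $2\omega_n$ and $\beta_n=(0,\dots,0,2)$ to $2\alpha_n$. So $\iota$ is a folding, with $d_\eta=2$ at the middle node and $d_\eta=1$ elsewhere.
\end{example}

Let $\iota$ be a folding. For $i\in\eta$ and any weight $\nu$ of $\h$ we have $(\iota\nu)(i)=d_\eta\,\nu(\eta)$. Taking $\nu=\beta_{\eta'}$ shows that adjacent nodes of $\h$ contain adjacent nodes of $\g$. So the colouring descends to $\h$.

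Extend $\iota$ to arrays by $(\iota x)_{i,l}=d_\eta x_{\eta,l}$ for $i\in\eta$. The layers of $\iota x$ are the images of the layers of $x$. Hence, with $\lambda$ as the weight for $\h$ and $\iota\lambda$ as the weight for $\g$,
\begin{equation}\label{eq:iota}
\wt\iota x=\iota\wt x,\qquad\eps_{i,l}(\iota x)=d_\eta\,\eps_{\eta,l}(x),\qquad y_{i,l}(\iota x)=d_\eta\,y_{\eta,l}(x)\qquad(i\in\eta).
\end{equation}

\begin{lemma}\label{lem:fold}
For every dominant weight $\lambda$ of $\h$, the set $\iota^{-1}(\cP_{\iota\lambda})$ is a model of $\lambda$.
\end{lemma}

\begin{proof}
The set contains $0$. Suppose that $\iota x\in\cP_{\iota\lambda}$ and $y_{\eta,l}(x)>0$. Then $y_{i,l}(\iota x)\ge d_\eta$ for all $i\in\eta$. By \eqref{eq:y}, adding $\delta_{i,l}$ lowers $y_{i,l}$ by $1$ and does not change $y_{j,l}$ for $j\ne i$. We can therefore apply (M1) $d_\eta$ times at each $i\in\eta$. The result is $\iota(x+\delta_{\eta,l})\in\cP_{\iota\lambda}$.

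If instead $y_{\eta,l}(x)<0$, then $y_{i,l}(\iota x)\le-d_\eta$ for all $i\in\eta$, so $l\ge3$. Subtracting $\delta_{i,l-2}$ raises $y_{i,l}$ by $1$ and does not change $y_{j,l}$ for $j\neq i$. Applying (M2) $d_\eta$ times at each $i\in\eta$ gives $\iota(x-\delta_{\eta,l-2})\in\cP_{\iota\lambda}$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\iota$ be a folding, and let $\ul$ be a tuple of dominant weights of $\h$. Write $W_\ul$ for the corresponding tensor product of irreducible $\h$-modules. Then
\[
W_\ul^\h\ne0\quad\Longrightarrow\quad V_{\iota\ul}^\g\ne0\quad\Longrightarrow\quad W_{p\ul}^\h\ne0 .
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:LR} repeatedly to the models of Lemma \ref{lem:fold}. By \eqref{eq:iota}, the conditions \eqref{eq:C} for a tuple of arrays of $\h$ are equivalent to those for its image under $\iota$. Thus, for every $\ul$,
\begin{equation}\label{eq:countfold}
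\dim W_\ul^\h=\#\,\iota^{-1}(\bC_{\iota\ul}).
\end{equation}
Together with \eqref{eq:count}, this gives the first implication.

Suppose that $V_{\iota\ul}^\g\ne0$, and choose $x\in\bC_{\iota\ul}$. Since $\sigma$ fixes $\iota\ul$, \eqref{eq:Cadd} gives $Sx\in\bC_{\iota(p\ul)}$. For $i\in\eta$ we have
\[
(Sx^q)_{i,l}=\frac{p}{|\eta|}\sum_{j\in\eta}x^q_{j,l}.
\]
This number depends on $i$ only through $\eta$, and it is divisible by $d_\eta$. So $Sx$ lies in the image of $\iota$, and $W_{p\ul}^\h\ne0$ by \eqref{eq:countfold}.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{thm:twining}}\label{sec:pf1}

Decompose
\[
V_\ul=\bigoplus_\nu H_\nu\otimes V_\nu,\qquad H_\nu=\Hom_\g(V_\nu,V_\ul).
\]
The operator $\sigma$ maps the summand of $\nu$ to that of $\sigma\nu$, so only the fixed $\nu$ contribute to $\ch_\sigma$. On such a summand it is the tensor product of the operator $f\mapsto\sigma f\sigma^{-1}$ on $H_\nu$ with the operator $\sigma$ on $V_\nu$. Using Proposition \ref{prop:jantzen} twice, we get
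\[
\ch W_\ul=\ch_\sigma V_\ul=\sum_{\sigma\nu=\nu}\tr(\sigma\mid H_\nu)\,\ch W_\nu .
\]
The characters $\ch W_\nu$ are linearly independent, and $H_0=V_\ul^G$. Comparing the coefficients of $\ch W_0$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:saturation}}\label{sec:pf2}

Let $\ul$ be a tuple of dominant weights of $G_\sigma$ whose sum lies in its root lattice. Suppose that $W_{N\ul}^{G_\sigma}\ne0$.

\paragraph{The case where $G$ is not of type $A_{2n}$.}
Use the folding of Example \ref{ex:one}, with $p=c_\sigma$. The sum of the $\lambda_q$ lies in the root lattice of $G$, so
\[
W_{N\ul}^{G_\sigma}\ne0\ \Longrightarrow\ V_{N\ul}^G\ne0\ \Longrightarrow\ V_{k\ul}^G\ne0\ \Longrightarrow\ W_{c_\sigma k\ul}^{G_\sigma}\ne0 .
\]
The outer implications are Theorem \ref{thm:transfer}, and the middle one is the hypothesis on $G$.

\paragraph{The case where $G$ is of type $A_{2n}$.}
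If $m=1$, then $\lambda_1=0$ and there is nothing to prove. Let $m\ge2$. Identify $\g_\sigma$ with $\mathfrak{sp}_{2n}$, and use the folding of Example \ref{ex:two}, with $p=2$ or $p=4$.

The vectors $\mu_q=\iota\lambda_q\in\Z^{2n}$ are self-dual dominant weights of ${\rm GL}_{2n}$ with coordinate sum $0$. Choose a multiple $c$ of $2n+1$ that exceeds all their coordinates, and define dominant weights of ${\rm GL}_{2n+1}$ by
\[
\nu_q=(\mu_q,\,-c)\quad(q<m),\qquad\nu_m=\big((m-1)c,\ \mu_m\big).
\]
The coordinate sum of each $\nu_q$ is divisible by $2n+1$. So each $\nu_q$ restricts to an element of the root lattice of $\mathfrak{sl}_{2n+1}$. In particular it gives a weight of $G$, whatever the isogeny type of $G$.

We claim that for every integer $t\ge1$,
\begin{equation}\label{eq:pad}
\dim V_{t\underline\mu}^{\mathfrak{sl}_{2n}}=\dim V_{t\underline\nu}^G .
\end{equation}
For both tuples the sum of all coordinates is $0$, so we may compute the invariants for the general linear groups. Dualize the last factor and twist by powers of the determinant. Each side of \eqref{eq:pad} then becomes the coefficient of the Schur polynomial $s_{t(\mu_m+(m-1)c)}$ in the product
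\[
\prod_{q<m}s_{t(\mu_q+c)},
\]
where constants are added to each of the $2n$ coordinates. The left side uses $2n$ variables and the right side uses $2n+1$. Setting the last variable to $0$ preserves the Schur polynomials with at most $2n$ rows and kills the others. This proves \eqref{eq:pad}.

Now we have
\begin{align*}
W_{N\ul}^{G_\sigma}\ne0\ &\Longrightarrow\ V_{N\underline\mu}^{\mathfrak{sl}_{2n}}\ne0\ \Longrightarrow\ V_{N\underline\nu}^G\ne0\ \Longrightarrow\ V_{k\underline\nu}^G\ne0\\
&\Longrightarrow\ V_{k\underline\mu}^{\mathfrak{sl}_{2n}}\ne0\ \Longrightarrow\ W_{pk\ul}^{G_\sigma}\ne0 .
\end{align*}
The first and last implications are Theorem \ref{thm:transfer}. The second and fourth are \eqref{eq:pad}, and the third is the hypothesis on $G$. The choices $p=4$ and $p=2$ give the factors $4k$ and $2k$. \qed

\end{document}
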